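\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bu}{\mathbf{u}}
\allowdisplaybreaks \numberwithin{equation}{section}

\begin{document}

\title[Blow-up for uni-directional flows with a turning direction]{Finite-time blow-up for uni-directional Euler-alignment flows with a slowly turning direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler-alignment system in dimension $d\ge2$ with the protocol $|x|^{-d-\alpha}$ in the supercritical range $0<\alpha<1$. Periodic non-vacuous flows along one fixed direction are known to be globally regular. We show that the regularizing mechanism can fail when the direction turns, however slowly and smoothly. We add a Coriolis term with rate $\Omega(t)$, which does no work and keeps the flow uni-directional. We then construct an arbitrarily small $\Omega\in C_c^\infty$ and a smooth shear layer, with density bounded below, whose solution blows up in finite time. The same construction gives blow-up without rotation under a $C^\infty$ force that is linear in $x$. The proof is a stop-and-go cascade in which each cluster of mass produces a much lighter cluster at a much smaller scale. The unforced problem is not settled here.
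\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We consider the Euler-alignment system with a Coriolis term,
\begin{equation}\label{eq:EAS}
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho\bu)=0,\\[3pt]
\partial_t\bu+\bu\cdot\nabla\bu+\Omega(t)\bu^\perp
=c_{d,\alpha}\displaystyle\int_{\R^d}\frac{\bu(y)-\bu(x)}{|x-y|^{d+\alpha}}\rho(y)\dd y,
\end{cases}
\end{equation}
on $\R^d\times\R_+$, where $\rho$ is the density, $\bu$ is the velocity and $\bu^\perp=(-u^2,u^1,0,\dots,0)$. For $\Omega\equiv0$ this is the hydrodynamic form of the Cucker-Smale model \cite{CS} with a \emph{strongly singular} protocol. The Coriolis term does not affect the energy balance or the maximum principle for $|\bu|$.

Let us recall what is known for $\Omega\equiv0$. With a bounded protocol, large compressive data lose regularity in finite time \cite{TT,CT}. A strongly singular protocol changes this. In one dimension, smooth periodic data without vacuum have global smooth solutions for every $\alpha\in(0,2)$ \cite{DKRT,ST1,ST3}, even under a smooth external force \cite{Les}. For $\alpha<1$ this is in contrast with the fractal Burgers equation, which forms shocks \cite{KNS}. The reason is that
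\[
F=\frac{\partial_xu-\Lambda^\alpha\rho}{\rho},\qquad\Lambda^\alpha=(-\Delta)^{\alpha/2},
\]
is transported, so that compression strengthens the dissipation. The singular solutions of \cite{Tan,AC} start from data with vacuum.

In several dimensions the analogue of $F$ has the source $[(\operatorname{div}\bu)^2-\operatorname{Tr}(\nabla\bu)^2]/\rho$, and the theory for general flows is perturbative \cite{Shv,DMPW}. The source vanishes for \emph{uni-directional} flows $\bu=v(x,t)\mathbf d$ with a fixed unit vector $\mathbf d$. On the torus, their global regularity was proved by Lear and Shvydkoy for $1<\alpha<2$ \cite{LS}. The case $\alpha=1$ is due to Li, Miao, Tan and Xue \cite{LMTX}, after a partial result of Lear \cite{Lear}. The paper \cite{LMTX} also asked whether the density enhances the dissipation when $\alpha<1$ and $d\ge2$. Tan and Xue \cite{TX} recently showed that it does for uni-directional flows.

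It is natural to ask whether this enhancement is a robust property of the alignment force, or whether it depends on the exact conservation of $F$. A very mild departure from the setting of \cite{LS,LMTX,TX} is to let $\mathbf d$ depend on time. The system \eqref{eq:EAS} does exactly this, since it preserves the ansatz
\begin{equation}\label{eq:ansatz}
\bu=v(x,t)\,\mathbf d(t),\qquad\mathbf d=(\sin\theta,\cos\theta,0,\dots,0),\qquad\dot\theta=\Omega.
\end{equation}
Our main result is that an arbitrarily slow, smooth turning of $\mathbf d$ can produce a singularity.

\begin{theorem}[Finite-time blow-up]\label{thm:main}
Let $d\ge2$ and $0<\alpha<1$. There exist $\rho_0,v_0\in C^\infty(\R)$, both constant near $\pm\infty$, with $\inf\rho_0>0$, a function $\lambda_0\in C_c^\infty((0,\infty))$ with $|\lambda_0|\le\frac12$, and a time $T^*<\infty$ with the following property. For $0<\eta\le1$, set $\theta=\arcsin(\eta\lambda_0)$ and $\Omega=\dot\theta$. Then \eqref{eq:EAS} with the data
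\begin{equation}\label{eq:data}
(\rho,\bu)|_{t=0}=\big(\rho_0(x_1),\ \eta^{-1}v_0(x_1)\,e_2\big)
\end{equation}
has a smooth non-vacuous solution on $[0,T^*)$, of the form \eqref{eq:ansatz} and depending only on $(x_1,t)$, such that
\begin{equation}\label{eq:blowup}
\limsup_{t\to T^*}\big(\|\nabla\rho(t)\|_{L^\infty}+\|\nabla\bu(t)\|_{L^\infty}\big)=\infty.
\end{equation}
\end{theorem}

Note that $\|\Omega\|_{C^k}\le C_k\eta$ for every $k$. The data \eqref{eq:data} form a parallel shear flock in the sense of \cite{LRS}, and without rotation the density would not move at all. The rotation can be traded for a body force.

\begin{corollary}[Smooth force]\label{cor:force}
Let $d\ge2$, $0<\alpha<1$ and $0<\eta\le1$. There is a matrix $A\in C_c^\infty((0,\infty);\R^{d\times d})$, with $\|A\|_{C^k}\le C_k\eta$, such that the following holds. The system \eqref{eq:EAS} with $\Omega\equiv0$, the external force $\dot A(t)x$ and the data \eqref{eq:data} has a smooth non-vacuous solution on $[0,T^*)$ that satisfies \eqref{eq:blowup}. Here $\bu-A(t)x$ is bounded, and the alignment integral is a principal value at infinity.
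\end{corollary}

We know of no published example of blow-up from smooth non-vacuous data for the pressureless system with this protocol, with or without a force. The results show that the multi-dimensional problem cannot be solved by estimates that are stable under small smooth rotations or forces. We stress that they do not settle the unforced problem. Also, our solutions are plane waves, so they have infinite energy and are not periodic in $x_1$.

We now describe the proof. For plane waves, after absorbing a constant into $\rho$, the system becomes
\begin{equation}\label{eq:1D}
\partial_t\rho+\lambda(t)\partial_x(\rho v)=0,\qquad
\partial_tv+\lambda(t)v\,\partial_xv=\int_\R\frac{v(y)-v(x)}{|x-y|^{1+\alpha}}\rho(y)\dd y,
\end{equation}
with $\lambda=\sin\theta$. The analogue of $F$ now has the source $\dot\lambda\,\partial_xv/\rho$. Hence a tiny $\dot\lambda$ has a large effect on a light layer that carries a steep velocity profile. When $\lambda=0$, the particles stand still while their velocities relax. During a short pulse of $\lambda$, they move like sticky particles.

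One stage of our cascade starts from a light layer between two heavy clusters, and has four phases. First the clusters imprint their velocities on the layer. A pulse then expands the layer and lowers its density. A second relaxation makes the profile steepest away from the centre. Finally a reverse pulse creates two shocks, which sweep the layer towards the centre, and we stop just before they meet. They are the next pair of clusters. The lengths shrink much faster than the times, and this makes $\lambda$ smooth.

The idea of driving a singularity through infinitely many nested layers with ever smaller forcing is due to C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}, in a different setting. The description of sticky particles by a convex envelope comes from \cite{BG,NS}; see \cite{LT,Gal} for its use in alignment models. The variable $Z$ in \eqref{eq:Z} is a good unknown in the spirit of Alinhac. No result from these works is used in the proofs.

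Section \ref{sec:prel} contains the Lagrangian formulation and the local theory. In Section \ref{sec:phase} we estimate a single phase, and in Section \ref{sec:stage} we assemble one stage. Theorem \ref{thm:main} and Corollary \ref{cor:force} are proved in Section \ref{sec:proof}. Two auxiliary proofs are left to the appendix.

\medskip\noindent\textbf{Notations.}
From now on $0<\alpha<1$ and $\phi(x)=|x|^{-1-\alpha}$. Inside an integral, $\Delta f$ is the increment of $f$ between the two particles involved. A superscript $0$ marks the value at the start of a time interval. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants depending only on $\alpha$.

\section{Preliminaries}\label{sec:prel}

\subsection{Lagrangian formulation}
We label particles by mass: the position $X(m,t)$ satisfies $\int_0^{X(m,0)}\rho_0\dd x=m$. Writing $v(m,t)$ for the value of $v$ at the particle, \eqref{eq:1D} reads
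\begin{equation}\label{eq:L}
\dot X=\lambda v,\qquad\dot v(m)=\kappa\int_\R\phi(\Delta X)\,\Delta v\dd m',\qquad\Delta f=f(m')-f(m),
\end{equation}
with $\kappa=1$ and $\rho=1/X_m$. If length, velocity, mass and time are measured in the units $\ell,\delta,M,\tau$, then \eqref{eq:L} keeps its form, with
\begin{equation}\label{eq:units}
\kappa=M\tau/\ell^{1+\alpha}\qquad\text{and $\lambda$ replaced by $\lambda\,\delta\tau/\ell$}.
\end{equation}

\subsection{Local well-posedness and a priori bounds}
We call $(X,v)$ \emph{smooth} if $X_m>0$ and if $v$, $X_m$, $1/X_m$ and all their $m$-derivatives are bounded, locally uniformly in time.

\begin{proposition}\label{prop:lwp}
Let $\lambda\in C^\infty([0,\infty))$. For smooth data, \eqref{eq:L} has a unique smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|\partial_x\rho\|_{L^\infty}+\|\partial_xv\|_{L^\infty}$ is unbounded on $[0,T^*)$. Moreover, $\|v\|_{L^\infty}$ does not increase. If $X,v$ are odd and $v$ is non-decreasing in $m$ initially, they remain so.
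\end{proposition}

The proof is in the appendix. All solutions below are smooth and odd, with $v$ non-decreasing. Since $\dot X_m=\lambda v_m$, all distances between particles grow while $\lambda\ge0$ and shrink while $\lambda\le0$.

\section{General estimates on a single phase}\label{sec:phase}
Let $n$ be a large integer, and put
\[
\ep=\ep_n=e^{-n^3},\qquad r=r_n=e^{-n^2},\qquad V_n=e^{n^{3/2}},\qquad V=e^2V_n,\qquad N=\ep^{-3}.
\]
Limits and $o(1)$ refer to $n\to\infty$. Exponents $C$ in $N^C$ and $V^C$ depend only on $\alpha$, so $V^C\sqrt r=o(1)$.

We call $\{|m|\le\ep\}$ the \emph{layer}, $\cA=[\ep,1+\ep]$ the \emph{cluster}, and $\{m>1+\ep\}$ the \emph{exterior}. In the layer we use the label $\sigma=m/\ep$. A bound holds \emph{locally} if it holds on each $\{|\sigma|\le\sigma_0\}$, $\sigma_0<1$, with a constant depending on $\sigma_0$.

A \emph{phase} is a solution of \eqref{eq:L} on $[0,t_*]$ whose initial state satisfies
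\begin{equation}\label{eq:H}
|v^0|\le V,\qquad X^0\le2V\ \text{ on }\cA,\qquad\int_{1+\ep}^\infty(1+X^0)^{-1-\alpha}\dd m\le r,
\end{equation}
and which is of one of two types.
\begin{itemize}
\item \emph{Relaxation}: $\lambda=0$, $\kappa=1$ and $t_*\le1$.
\item \emph{Shear}: $\lambda=\Gamma\beta(t)$ with $|\Gamma|\le2$, $\kappa=N^{-p}$ and $t_*=1$.
\end{itemize}
Here $\beta\in C_c^\infty((0,1))$ is fixed, with $\beta\ge0$ and $\int\beta=1$. The exponent $p=p(\alpha)$ is chosen much larger than all the exponents $C$ below, none of which depends on $p$.

\subsection{The momentum flux}
Define $m_1$ by $X^0(m_1)=20V$. For $|m|<m_1$, set
\[
\mathcal J(m,t)=\kappa\iint_{\substack{m'<m<m''\\ \min(|m'|,|m''|)\le m_1}}\phi(\Delta X)\,\Delta v\dd m'\dd m'',\qquad W(m,t)=\int_0^t\mathcal J(m,t')\dd t',
\]
where $\Delta f=f(m'')-f(m')$. Then $\mathcal J\ge0$ and $\dot v=\partial_m\mathcal J$. So $W$ is non-negative, even in $m$, non-decreasing in $t$, and
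\begin{equation}\label{eq:W}
v=v^0+\partial_mW,\qquad|\partial_mW|\le2V.
\end{equation}

\begin{lemma}\label{lem:flux}
In any phase, let $\underline X=X^0$ if $\lambda\ge0$, and $\underline X=X(\cdot,t_*)$ if $\lambda\le0$. Then
\begin{equation}\label{eq:flux}
\int_{\{|\underline X|\le10V\}}W(\cdot,t_*)\dd\underline X\le CV^C\sqrt\kappa,\qquad W(1+\ep,t_*)\le CV^C\sqrt r.
\end{equation}
In particular, uniformly in $0\le m\le1+\ep$ and $t\le t_*$,
\begin{equation}\label{eq:mom}
\int_m^{1+\ep}v(m',t)\dd m'\le\int_m^{1+\ep}v^0(m')\dd m'+o(1).
\end{equation}
\end{lemma}

\begin{proof}
No particle moves farther than $2V$. By \eqref{eq:H}, at all times the exterior particles in $\{X\le100V\}$ have mass at most $CV^2r$, and $\int_{\{X\ge50V\}}X^{-1-\alpha}\dd m\le Cr$.

Let $\chi$ be a cutoff with $|\chi'|\le1$, equal to $1$ on $[-50V,50V]$ and supported in $[-100V,100V]$. Evaluating $\chi$ at $X$, we have
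\[
\frac{\mathrm d}{\mathrm dt}\int\chi^2v^2\dd m=2\lambda\int\chi\chi'v^3\dd m-\kappa\iint\phi(\Delta X)\Big[\big(\Delta(\chi v)\big)^2-v(m)v(m')(\Delta\chi)^2\Big]\dd m\dd m'.
\]
Since $\alpha<1$, the mass bounds give $\iint\phi(\Delta X)(\Delta\chi)^2\le CV^C$. Hence
\begin{equation}\label{eq:energy}
\kappa\int_0^{t_*}\iint_{\text{both }|X|\le50V}\phi(\Delta X)(\Delta v)^2\le CV^C.
\end{equation}

Let $S$ be an interval of labels in $\{|\underline X|\le10V\}$. As $\underline X_m\le X_m(\cdot,t)$ for all $t$, Fubini's theorem gives
\[
\int_SW(\cdot,t_*)\dd\underline X\le\kappa\int_0^{t_*}\iint\phi(\Delta X)\,\Delta v\,\min(\Delta X,CV).
\]
The double integral runs over the pairs with $\min(|m'|,|m''|)\le m_1$ for which $[m',m'']$ meets $S$. Pairs with one particle outside $[-50V,50V]$ contribute at most $CV^C\kappa r$. By \eqref{eq:energy} and the Cauchy-Schwarz inequality, the other pairs contribute at most
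\[
CV^C\Big(\kappa\int_0^{t_*}\iint(\Delta X)^{1-\alpha}\Big)^{1/2}\le CV^C\sqrt\kappa.
\]
This proves the first bound.

If $S=\{5V\le\underline X\le6V\}$, then $m''$ lies in the exterior, and the last estimate gains a factor $\sqrt r$. So $W\le CV^C\sqrt r$ at some label of $S$. That label is within $CV^2r$ of $1+\ep$, and \eqref{eq:W} gives the second bound. Finally, \eqref{eq:mom} follows from \eqref{eq:W} and $W\ge0$.
\end{proof}

\subsection{Second derivatives in the layer}
Differentiating \eqref{eq:L} twice costs $\alpha$ extra derivatives of $X$. This loss disappears for the unknown $Z$ defined by
\begin{equation}\label{eq:Z}
J=X_\sigma,\qquad a=v_\sigma/J,\qquad Q=aX_{\sigma\sigma},\qquad Z=v_{\sigma\sigma}-(1+\alpha)Q.
\end{equation}
Given a symmetric interval $I\subset(-1,1)$ of labels $\sigma$, we split the equation as
\begin{equation}\label{eq:split}
\dot v=\kappa\ep\,\mathcal I+f_1(X,t)-f_0(X,t)\,v,
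\end{equation}
where
\[
\mathcal I=\int_I\phi(\Delta X)\Delta v\dd\sigma',\qquad f_j(x,t)=\kappa\int_{m'\notin\ep I}\phi\big(X(m')-x\big)\,v(m')^j\dd m'.
\]

\begin{lemma}\label{lem:struct}
Let $0<\varrho\le1$, let $I_\varrho=[\sigma-\varrho,\sigma+\varrho]$ lie in the interior of $I$, and let $L,K,B\ge1$. Suppose that $|v|\le L$ and $|\Delta X|\ge|\sigma'-\sigma|/L$ for $\sigma'\in I$, and that on $I_\varrho$
\[
1/L\le J\le L,\qquad|v_\sigma|\le K\varrho^{-\alpha},\qquad|X_{\sigma\sigma}|\le B\varrho^{-\alpha},\qquad|v_{\sigma\sigma}|\le KB\varrho^{-1-\alpha}.
\]
Then, at the point $\sigma$,
\[
|\partial_\sigma\mathcal I|\le CL^CKB\varrho^{-1-\alpha}.
\]
If in addition $|Z|\le b$ on $I_\varrho$ for a positive Lipschitz function $b$, with equality at $\sigma$, then
\[
\operatorname{sgn}(Z)\,\partial_\sigma^2\mathcal I\le CL^C\big(KB^2\varrho^{-2-\alpha}+\varrho^{1-\alpha}\operatorname{Lip}(b)\big).
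\]
\end{lemma}

\begin{proof}
Put $z=\sigma'-\sigma$. Split $\mathcal I$ by a smooth cutoff $0\le\chi(z/\varrho)\le1$, supported in $|z|\le\varrho$ and equal to $1$ for $|z|\le\varrho/2$. Let $p_1,p_2,q$ denote the assumed bounds on $v_\sigma,v_{\sigma\sigma},X_{\sigma\sigma}$. We omit the factors $CL^C$.

In the far part we differentiate with $\sigma'$ fixed. Its first and second derivatives are bounded by
\[
\varrho^{-1-\alpha}+\varrho^{-\alpha}p_1\qquad\text{and}\qquad\varrho^{-2-\alpha}+\varrho^{-1-\alpha}(p_1+q)+\varrho^{-\alpha}p_2.
\]
In the near part we differentiate with $z$ fixed. The first derivative is bounded by $\varrho^{1-\alpha}(p_2+p_1q)$. Since $\phi'(x)=-(1+\alpha)\phi(x)/x$,
\[
\partial_\sigma^2\big[\phi(\Delta X)\Delta v\big]=\phi\Big[\Delta v_{\sigma\sigma}-(1+\alpha)\frac{\Delta v}{\Delta X}\Delta X_{\sigma\sigma}\Big]+2\phi'\,\Delta J\,\Delta v_\sigma+\phi''\,(\Delta J)^2\Delta v.
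\]
The quotient $\Delta v/\Delta X$ is an average of $a$ between $\sigma$ and $\sigma'$. It therefore differs from both $a(\sigma)$ and $a(\sigma')$ by at most $|z|(p_2+p_1q)$. Consequently
\begin{equation}\label{eq:good}
\partial_\sigma^2\big[\phi(\Delta X)\Delta v\big]=\phi(\Delta X)\,\Delta Z+O\big(|z|^{-\alpha}q\,(p_2+p_1q)\big).
\end{equation}
At a contact point, $\operatorname{sgn}(Z)\Delta Z\le\Delta b\le|z|\operatorname{Lip}(b)$. Integrate in $z$, insert the values of $p_1,p_2,q$, and use $\alpha<1$ and $\varrho\le1$.
\end{proof}

\subsection{Relaxation}
Let $\gamma=2\phi(2)=2^{-\alpha}$. For $0\le x<1$ and $j\in\{0,1\}$, put
\begin{gather*}
g(x)=\phi(1-x)-\phi(1+x),\qquad k(x)=\phi(1-x)+\phi(1+x)-\gamma,\\
w_j(x,t)=jx+(g-jxk)\frac{1-e^{-kt}}k.
\end{gather*}
Thus $\partial_tw_j=g-kw_j$ and $w_j(x,0)=jx$. For $t>0$ we have $w_j(1^-,t)=1$.

\begin{lemma}\label{lem:relax}
Fix $t_*\in(0,1]$, $j\in\{0,1\}$, and an odd $C^1$ function $\widehat X$ on $(-1,1)$ with $\widehat X'>0$ and $\widehat X(1^-)=1$. Consider a sequence of relaxation phases such that
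\begin{itemize}
\item $X\to\widehat X$ and $v^0\to j\widehat X$ locally in $C^1$;
\item $|X_{\sigma\sigma}|+|v^0_{\sigma\sigma}|\le CB$ locally, where $1\le B\le\ep^{-\alpha}$;
\item $\int_\cA v^0\dd m\to1$, and $\int_{\cA\cap\{X>1+\delta\}}(1+v^0)\dd m\to0$ for every $\delta>0$.
\end{itemize}
Then at time $t_*$ we have $e^{\gamma t_*}v\to w_j(\widehat X,t_*)$ locally in $C^1$, $|v_{\sigma\sigma}|\le CB$ locally, and
\[
\int_\cA|e^{\gamma t_*}v-1|\dd m\to0.
\]
\end{lemma}

\begin{proof}
Let $\bar v(t)=\int_\cA v\dd m$. By \eqref{eq:mom}, $\bar v\le1+o(1)$, so monotonicity gives $|v|\le2$ in the layer. The set $\cA\cap\{X>1+\delta\}$ is a final segment of $\cA$. By \eqref{eq:mom}, its momentum remains $o(1)$. Also $\inf_\cA X\ge1-o(1)$, because $\widehat X(1^-)=1$.

Fix $\sigma_0<\sigma_1<1$ and use \eqref{eq:split} with $I=[-\sigma_1,\sigma_1]$. The rest of the layer contributes $O(\ep)$ to $f_0$ and $f_1$, and the exterior contributes $O(Vr)$. Hence
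\begin{equation}\label{eq:field}
f_0-(k+\gamma)\to0,\qquad f_1-\bar v(t)g\to0,
\end{equation}
with all $x$-derivatives, uniformly in $t$ and on compact subsets of $\{|x|<\widehat X(\sigma_1)\}$.

Let $\nu=(\sigma_1-\sigma_0)/3$ and $s=\sigma_1-\nu(1+t)-|\sigma|$. We claim that in the region $s>0$,
\begin{equation}\label{eq:barR}
|v_\sigma|<Ks^{-\alpha},\qquad|Z|<KBs^{-1-\alpha},\qquad K=K_0e^{K_1t},
\end{equation}
for suitable constants $K_0,K_1$. This holds at $t=0$ if $K_0$ is large. Since the solution is smooth, a first failure would occur at a point with $s>0$. There we apply Lemma \ref{lem:struct} with $\varrho=s/2$ and $L=C$. As $X$ does not move, \eqref{eq:split} gives
\[
|\dot v_\sigma|\le C\ep KBs^{-1-\alpha}+CKs^{-\alpha},
\]
and, if the contact is for $Z$,
\[
\partial_t|Z|\le C\ep KB^2s^{-2-\alpha}+CKBs^{-1-\alpha}.
\]
The time derivatives of the two barriers are
\[
\alpha\nu Ks^{-1-\alpha}+K_1Ks^{-\alpha}\qquad\text{and}\qquad(1+\alpha)\nu KBs^{-2-\alpha}+K_1KBs^{-1-\alpha}.
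\]
They are strictly larger if $K_1>C$ and $n$ is large, because $\ep B\to0$. This proves \eqref{eq:barR}. On $|\sigma|\le\sigma_0$ we obtain $|v_\sigma|\le C$, $|v_{\sigma\sigma}|\le CB$ and $\ep(|\mathcal I|+|\partial_\sigma\mathcal I|)\le C\ep B\to0$.

Next, \eqref{eq:W} and \eqref{eq:flux} give $\bar v(t)=1-W(0,t)+o(1)$. In $\mathcal J(0,t)$, the pairs in $(-\cA)\times\cA$ contribute $\gamma\bar v+o(1)$. Pairs with a particle in the layer contribute $O(\ep)$, by the local bound on $v_\sigma$. Pairs with a particle in the exterior or its mirror image contribute $O(Vr)$. Therefore $\bar v\to e^{-\gamma t}$ uniformly.

Together with \eqref{eq:split} and \eqref{eq:field}, this gives the local $C^1$ convergence. Finally, $v\ge v|_{\sigma=\sigma_0}$ on $\cA$ for every $\sigma_0<1$, and $w_j(1^-,t_*)=1$. So at time $t_*$ the infimum and the mean of $e^{\gamma t_*}v$ on $\cA$ both tend to $1$, which proves the last claim.
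\end{proof}

\subsection{Shear}
The next lemma says that the layer stays smooth wherever the flux is small, even next to a shock. Let $\bar X=X^0+v^0\int_0^t\lambda$ be the free flight, and put $\bar J=\bar X_\sigma$ and $\bar a=v^0_\sigma/\bar J$.

\begin{lemma}\label{lem:shear}
Consider a shear phase and $4/N<\sigma_1<1$. Suppose that for $|\sigma|\le\sigma_1$ and $0\le t\le1$,
\[
1/N\le\bar J\le N,\qquad|v^0_\sigma|+|v^0_{\sigma\sigma}|+|X^0_{\sigma\sigma}|\le N,\qquad W\le\kappa^{1/7}.
\]
Suppose also that $\mathcal G(t):=\int_0^t|\lambda|\sup\bar a\dd t'\le\log N$, and let $A_0=1+\sup(|Z^0|+|Q^0|)$, both suprema being over $|\sigma|\le\sigma_1$. Then for $n$ large, $|\sigma|\le\sigma_1-4/N$ and $0\le t\le1$,
\begin{gather*}
|v-v^0|+|v_\sigma-v_\sigma^0|+|J-\bar J|\le C\kappa^{1/20},\\
|v_{\sigma\sigma}|+|X_{\sigma\sigma}-X^0_{\sigma\sigma}|\le CA_0e^{\mu\mathcal G(1)},
\end{gather*}
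where $\mu=1+\alpha$ if $\Gamma\ge0$, and $\mu=4$ otherwise.
\end{lemma}

\begin{proof}
Let $I=\{|\sigma|\le\sigma_1-1/N\}$ and $h=\kappa^{1/14}$. Average \eqref{eq:W} over $[\sigma,\sigma+h]$ and over $[\sigma-h,\sigma]$. Since $v$ is monotone, we get
\begin{equation}\label{eq:vclose}
|v-v^0|\le Nh+\frac{\kappa^{1/7}}{\ep h}\le\kappa^{1/20}\qquad\text{on }I.
\end{equation}

Put $s=\sigma_1-(2+t)/N-|\sigma|$. We show that in the region $s>0$,
\begin{equation}\label{eq:barS}
|v_\sigma-v^0_\sigma|<\kappa^{2/3}s^{-\alpha},\qquad|Z|,|Q|<b:=2A_0e^{t+\mu\mathcal G(t)}\big(1+\kappa^{1/2}s^{-1-\alpha}\big).
\end{equation}
This is true at $t=0$. Assume the non-strict inequalities up to time $t$. Integrating in time and using $\dot s=-1/N$, we find
\begin{equation}\label{eq:cons}
|J-\bar J|\le CN\kappa^{2/3},\qquad|v_\sigma|+|X_{\sigma\sigma}|\le N^Cs^{-\alpha},\qquad|v_{\sigma\sigma}|\le N^Cs^{-1-\alpha}.
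\end{equation}

We next bound distances from below. Let $s(\sigma,t)>0$ and $\sigma'\in I$. Let $t'\le t$ be the last time at which $s(\sigma',t')\ge0$, or $t'=0$ if there is none. Then $t-t'\le N|\sigma'-\sigma|$. Using \eqref{eq:cons} at time $t'$ and \eqref{eq:vclose} afterwards,
\[
|\Delta(X-\bar X)|\le CN\kappa^{1/20}|\sigma'-\sigma|,\qquad\text{so}\qquad|\Delta X|\ge\frac{|\sigma'-\sigma|}{2N}.
\]
In particular, the particles outside $I$ are at distance at least $1/(2N^2)$ from $X(\sigma)$. Hence $f_0$, $f_1$ and their first two derivatives are bounded by $\kappa N^C$ there.

Lemma \ref{lem:struct} now applies with $\varrho=s/2$ and $L,K,B\le N^C$. It gives $|\dot v_\sigma|\le\kappa N^Cs^{-1-\alpha}$, and so $|v_\sigma-v^0_\sigma|\le\kappa N^Cs^{-\alpha}$. Thus the first inequality in \eqref{eq:barS} remains strict.

From $\dot a=\dot v_\sigma/J-\lambda a^2$ and $\dot X_{\sigma\sigma}=\lambda v_{\sigma\sigma}$ we compute
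\[
\dot Q=\lambda a(Z+\alpha Q)+\dot v_\sigma X_{\sigma\sigma}/J,\qquad\dot Z=\dot v_{\sigma\sigma}-(1+\alpha)\dot Q.
\]
Also $|a-\bar a|\le N^C\kappa^{2/3}s^{-\alpha}$. Write $\mathcal E=N^C\kappa^{2/3}s^{-2-\alpha}$. At a point where $|Q|=b$,
\[
\partial_t|Q|\le(1+\alpha)|\lambda|\bar a\,b+\mathcal E.
\]
At a point where $|Z|=b$, Lemma \ref{lem:struct} gives
\[
\partial_t|Z|\le(1+\alpha)\bar a\,b\,(\alpha|\lambda|-\lambda)+\mathcal E.
\]
The first term on the right is non-positive if $\lambda\ge0$, and is at most $4|\lambda|\bar a\,b$ in general. On the other hand,
\[
\partial_tb>\mu|\lambda|\bar a\,b+N^{-1}\kappa^{1/2}s^{-2-\alpha}\ge\mu|\lambda|\bar a\,b+\mathcal E.
\]
So no first contact is possible, and \eqref{eq:barS} holds up to $t=1$. The conclusion follows, since $s\ge1/N$ when $|\sigma|\le\sigma_1-4/N$.
\end{proof}

\section{One stage of the cascade}\label{sec:stage}
We first record the properties of the limiting profiles. They are proved in the appendix.

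\begin{lemma}\label{lem:profile}
The function $P=w_0(\cdot,1)$ satisfies $P(0)=0$, $P'>0$ on $[0,1)$ and $P(1^-)=1$. Moreover, there are $t_0,\Gamma_*,\sigma_*\in(0,1)$ such that, with $U=w_1(\cdot,t_0)$, the function $\widehat Y=P-\Gamma_*\,U\circ P$ satisfies
\begin{gather*}
\widehat Y'(0)>0,\qquad\widehat Y(\sigma_*)=0,\qquad\widehat Y'(\sigma_*)>0,\qquad\widehat Y>0\ \text{ on }(\sigma_*,1),\\
\int_0^\sigma\widehat Y>0\ \text{ for }0<\sigma<\sigma_*,\qquad\int_0^{\sigma_*}\widehat Y=0.
\end{gather*}
\end{lemma}

In the language of sticky particles, the shock born from this profile reaches the centre at time $\Gamma_*<1$. This is before the old cluster arrives and before the centre itself collapses.

Let $E=E_n=\ep_n^{-\alpha/(1+\alpha)}$. We say that a state belongs to $\mathcal S_n$ in the units $(\ell,\delta,M)$ if, in these units,
\begin{enumerate}
\item[(a)] $|X_\sigma-1|+|v_\sigma|\le1/n$ and $|X_{\sigma\sigma}|+|v_{\sigma\sigma}|\le1$ for $|\sigma|\le1-1/n$;
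\item[(b)] $|X-1|\le1/n$ on $\cA$, and $\int_\cA v\dd m=1$;
\item[(c)] $\int_{1+\ep}^\infty(1+X/E)^{-1-\alpha}\dd m\le r_n$, and $|v|\le V_n$ everywhere.
\end{enumerate}

\begin{proposition}\label{prop:stage}
There is $n_0=n_0(\alpha)$ with the following property. Let $n\ge n_0$, and let a state belong to $\mathcal S_n$ in the units $(\ell,\delta,M)$. Then one can run four consecutive phases such that either the solution breaks down during one of them, or the final state belongs to $\mathcal S_{n+1}$ in units $(\ell',\delta',M')$ with
\begin{equation}\label{eq:ratios}
\ell'\asymp E_n\ep_{n+1}\ell,\qquad\delta'\asymp\delta,\qquad M'\asymp\ep_nM.
\end{equation}
All four phases use the mass unit $M$ and a velocity unit $\asymp\delta$. The first is a relaxation with length unit $\ell$, and the others have length unit $E_n\ell$.
\end{proposition}

\begin{proof}
It suffices to take an arbitrary sequence of states in $\mathcal S_n$, with $n\to\infty$, and to prove the conclusion for all large $n$ with constants depending only on $\alpha$. We assume that the solutions stay smooth. In each phase the time unit is determined by $\kappa$ through \eqref{eq:units}.

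\medskip\noindent\emph{Step 1: first relaxation.}
Run a relaxation with $t_*=1$, and then multiply $v$ by $e^\gamma$ through a change of the velocity unit. Lemma \ref{lem:relax} applies with $\widehat X=\sigma$, $j=0$ and $B=1$. It gives $v\to P$ locally in $C^1$, $|v_{\sigma\sigma}|\le C$ locally, and $\int_\cA|v-1|\dd m\to0$.

\medskip\noindent\emph{Step 2: expansion.}
Multiply the length unit by $E$, so that (c) gives \eqref{eq:H}. Run a shear with $\Gamma=1$. Locally, $J^0=(1+o(1))/E$. By \eqref{eq:flux} and the Lipschitz bound in \eqref{eq:W}, we get $W\le N^C\kappa^{1/4}\le\kappa^{1/7}$ locally. Moreover $A_0\le C$ and
\[
\bar a\le\Big(\frac1{CE}+\int_0^t\lambda\Big)^{-1},\qquad\text{so that}\qquad e^{\mathcal G(1)}\le CE.
\]
By Lemma \ref{lem:shear}, at the end of the phase
\[
X\to P,\quad v\to P\quad\text{locally in }C^1,\qquad|X_{\sigma\sigma}|+|v_{\sigma\sigma}|\le CE^{1+\alpha}=C\ep^{-\alpha}\quad\text{locally}.
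\]
During the phase, $\inf_\cA v\ge1-o(1)$ by monotonicity, and $\int_\cA v\dd m\le1+o(1)$ by \eqref{eq:mom}. So $\int_\cA|v-1|\dd m\to0$ uniformly in time, and at the end $\int_\cA|X-1|\dd m\to0$. The exterior has moved outwards and $X\le V+o(1)$ on $\cA$. Thus \eqref{eq:H} holds for the next two phases.

\medskip\noindent\emph{Step 3: second relaxation.}
Run a relaxation with $t_*=t_0$, and multiply $v$ by $e^{\gamma t_0}$. Lemma \ref{lem:relax} applies with $\widehat X=P$, $j=1$ and $B=\ep^{-\alpha}$. Calling the resulting state $(X^0,v^0)$, we have
\begin{equation}\label{eq:pre}
\begin{gathered}
X^0\to P,\quad v^0\to U\circ P\quad\text{locally in }C^1,\\
|X^0_{\sigma\sigma}|+|v^0_{\sigma\sigma}|\le C\ep^{-\alpha}\quad\text{locally},\qquad\int_\cA|v^0-1|\dd m\to0.
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 4: choice of the compression.}
Put $\ep'=\ep_{n+1}$ and $Y=X^0-\Gamma_nv^0$. We choose $\Gamma_n$ and labels $\sigma_-<\sigma_+$ such that
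\begin{equation}\label{eq:bridge}
\sigma_-=\ep'(\sigma_+-\sigma_-),\qquad Y(\sigma_+)=Y(\sigma_-)=:D,\qquad\int_{\sigma_-}^{\sigma_+}(Y-D)\dd\sigma=0.
\end{equation}
The first condition determines $\sigma_-$ from $\sigma_+$. The other two, as equations for $(\Gamma_n,\sigma_+)$, converge locally uniformly to
\[
(P-\Gamma_n\,U\circ P)(\sigma_+)=0,\qquad\int_0^{\sigma_+}(P-\Gamma_n\,U\circ P)=0.
\]
This system has the solution $(\Gamma_*,\sigma_*)$, with Jacobian $\widehat Y'(\sigma_*)\int_0^{\sigma_*}U\circ P\ne0$. By the stability of the Brouwer degree, \eqref{eq:bridge} has a solution with $(\Gamma_n,\sigma_+)\to(\Gamma_*,\sigma_*)$. Then $Y\to\widehat Y$ locally in $C^1$, and $D\asymp\sigma_-\asymp\ep'$.

By Lemma \ref{lem:profile}, there are $c,\delta_0>0$ with $Y_\sigma\ge c$ on $[0,\delta_0]$ and on $[\sigma_*-\delta_0,\sigma_*+\delta_0]$. The function $\int_{\sigma_-}^\sigma(Y-D)$ is non-negative on $[\sigma_-,\sigma_+]$. Near the two endpoints this follows from the monotonicity of $Y$, and in between from the convergence to $\int_0^\sigma\widehat Y$.

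Run a shear with $\Gamma=-\Gamma_n$. By monotonicity, \eqref{eq:mom} and \eqref{eq:pre}, we have $v\le1+o(1)$ on $0\le m\le\frac12$ throughout the phase. For $\sigma_0$ close to $1$ and $\ep\sigma_0\le m\le\frac12$, both $Y$ and the final position $X$ are therefore at least $P(\sigma_0)-\Gamma_*-o(1)$, which is bounded below by a positive constant. Hence there is $c_0=c_0(\alpha)>0$ such that
\begin{equation}\label{eq:c0}
Y\ge c_0\quad\text{for }\ep(\sigma_*+\delta_0)\le m\le\tfrac12,\qquad X|_{m=1/2}\ge c_0.
\end{equation}
Here and below $X$ denotes the position at the end of the phase.

\medskip\noindent\emph{Step 5: the new cluster.}
By \eqref{eq:W},
\[
X=Y-\partial_m\Pi,\qquad\Pi=\int_0^1|\lambda|W\dd t,\qquad0\le\Pi\le W(\cdot,1).
\]
Let $X^*=D$ on $[\sigma_-,\sigma_+]$ and $X^*=Y$ at all other positive labels, extended as an odd function. By Step 4, $X^*=Y-\partial_m\Pi^*$, where $\Pi^*\ge0$ is even and vanishes unless $\sigma_-<|\sigma|<\sigma_+$.

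Let $T(x)=\max(-c_0,\min(x,c_0))$. On $|m|\le\frac12$, the function $T(X^*)$ is non-decreasing and $C$-Lipschitz in $\sigma$, and $\Pi^*\dd T(X^*)=0$. By \eqref{eq:c0}, $T(X)=T(X^*)$ at $m=\pm\frac12$. Integrating by parts over $|m|\le\frac12$ and using \eqref{eq:flux},
\begin{align*}
\int|T(X)-T(X^*)|^2\dd m&\le\int(X-X^*)\big(T(X)-T(X^*)\big)\dd m\\
&=\int(\Pi-\Pi^*)\dd\big(T(X)-T(X^*)\big)\le\int\Pi\dd T(X)\le CV^C\sqrt\kappa.
\end{align*}
As $T(X)$ is monotone and $T(X^*)$ is Lipschitz, it follows that
\begin{equation}\label{eq:sup}
|T(X)-T(X^*)|\le\omega:=N^C\kappa^{1/6}\qquad\text{for }|m|\le\tfrac12.
\end{equation}

Consider any interval of length $3\omega/c$ in $[-\sigma_-,\sigma_-]$, or the interval of that length starting at $\sigma_+$. By \eqref{eq:sup}, $X$ increases by at least $\omega$ across it. By \eqref{eq:flux}, it contains a label where $W\le N^C\kappa^{1/3}$. The Lipschitz bound in \eqref{eq:W} then gives
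\begin{equation}\label{eq:Wsmall}
W\le N^C\kappa^{1/6}\le\kappa^{1/7}\qquad\text{on }[-\sigma_-,\sigma_-]\text{ and at }\sigma_+.
\end{equation}

\medskip\noindent\emph{Step 6: the new state.}
In the current units, we take
\[
\ell'=D,\qquad M'=\ep(\sigma_+-\sigma_-),\qquad\delta'=\frac1{\sigma_+-\sigma_-}\int_{\sigma_-}^{\sigma_+}v\dd\sigma.
\]
By \eqref{eq:W} and \eqref{eq:Wsmall}, $\delta'\to\sigma_*^{-1}\int_0^{\sigma_*}U\circ P>0$. This proves \eqref{eq:ratios}. By \eqref{eq:bridge}, the new layer is $\{|\sigma|\le\sigma_-\}$ and the new cluster is $[\sigma_-,\sigma_+]$. Property (b) follows from \eqref{eq:sup}.

For (a), apply Lemma \ref{lem:shear} with $\sigma_1=\sigma_-\ge\ep^2$. Here $\bar J\ge Y_\sigma\ge c$, so $\mathcal G\le C$ and $A_0\le C\ep^{-\alpha}$. On $|\sigma|\le\sigma_--4/N$ we get
\[
|v_\sigma|\le C,\qquad|J-Y_\sigma|\le C\kappa^{1/20},\qquad|X_{\sigma\sigma}|+|v_{\sigma\sigma}|\le C\ep^{-\alpha}.
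\]
On $[0,\sigma_-]$, the function $Y_\sigma$ has mean $D/\sigma_-$ and oscillation at most $C\ep^{-\alpha}\sigma_-$. In the new label $\sigma/\sigma_-$ and the new units, all the quantities in (a) are therefore $O(\ep^{1-\alpha})$. So (a) holds with $n+1$ in place of $n$.

For (c), let $R=E_{n+1}D\asymp(\ep')^{1/(1+\alpha)}$. By \eqref{eq:sup}, $X\ge(\sigma-\sigma_+)/C$ on $[\sigma_+,\sigma_*+\delta_0]$. At all larger labels, $X\ge\max(c_0/2,X^0-2V)$. By \eqref{eq:H}, these larger labels satisfy $\int X^{-1-\alpha}\dd m\le C(1+V^2r)\le C$. Therefore
\[
\frac1{M'}\int_{\ep\sigma_+}^\infty\Big(1+\frac XR\Big)^{-1-\alpha}\dd m\le CR+\frac{CR^{1+\alpha}}\ep\le Ce^{-3n^2}\le r_{n+1}.
\]
Finally, $|v|\le CV_n\le V_{n+1}$ in the new units.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $n=n_0$ and choose smooth odd data as follows. Let $X=m/\ep$ for $0\le m\le\ep(1-1/n)$, let $|X-1|\le1/n$ on $\cA$, and let $X$ be affine with a very large slope for $m\ge1+\ep+r/2$. Let $v$ be non-decreasing, zero on the layer and constant for $m\ge2\ep$, with mean $1$ on $\cA$. This state belongs to $\mathcal S_{n_0}$ in the units $(1,1,1)$. Its density is positive and constant near $\pm\infty$.

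We apply Proposition \ref{prop:stage} repeatedly. Suppose the solution breaks down during some phase. We complete the prescribed $\lambda$ on that phase and set $\lambda=0$ afterwards. Then $\lambda\in C_c^\infty((0,\infty))$ and $T^*<\infty$.

Otherwise we obtain states in $\mathcal S_n$, in units $(\ell_n,\delta_n,M_n)$, for all $n\ge n_0$. Put $\tau_n=\ell_n^{1+\alpha}/M_n$. By \eqref{eq:ratios} and $E_n\le\ep_n^{-1/2}$,
\[
\ell_{n+1}\le C\ep_n^{1/2}\ell_n,\qquad\frac{\tau_{n+1}}{\tau_n}\asymp\Big(\frac{\ep_{n+1}}{\ep_n}\Big)^{1+\alpha}.
\]
Hence, for some $c>0$,
\begin{equation}\label{eq:scales}
\ell_n\le Ce^{-cn^4},\qquad\delta_n=e^{O(n)},\qquad\tau_n=\ep_n^{1+\alpha}e^{O(n)}.
\end{equation}
By \eqref{eq:units}, stage $n$ lasts at most $4E_n^{1+\alpha}\tau_n=\ep_ne^{O(n)}$. So the stages fill a finite interval $[0,T)$, and we set $\lambda=0$ for $t\ge T$.

Each shear phase of stage $n$ has duration $s_n=\ep_n^{3p}E_n^{1+\alpha}\tau_n=e^{O(n^3)}$. On that phase, $\lambda$ is a rescaled copy of $\beta$ with amplitude at most $CE_n\ell_n/(\delta_ns_n)$. Thus, on stage $n$,
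\[
|\partial_t^k\lambda|\le C_k\frac{E_n\ell_n}{\delta_ns_n^{k+1}}\le e^{-cn^4+C_kn^3}\qquad\text{for every }k\ge0.
\]
It follows that $\lambda\in C_c^\infty((0,\infty))$. By (b), at the start of stage $n$ the function $v$ rises from $0$ to at least $\delta_n$ within the distance $2\ell_n$. Hence $\|\partial_xv\|_{L^\infty}\ge\delta_n/(2\ell_n)\to\infty$, and $T^*=T$.

In both cases Proposition \ref{prop:lwp} gives \eqref{eq:blowup} for \eqref{eq:1D}. That system is invariant under $(v,\lambda)\mapsto(v/\eta,\eta\lambda)$. We use this once to obtain $\lambda_0$ with $|\lambda_0|\le\frac12$, and once more to introduce the parameter $\eta$.

Finally, $\dot{\mathbf d}=-\dot\theta\,\mathbf d^\perp$ and $\mathbf d\cdot e_1=\sin\theta=\lambda$. Integrating the protocol in $y_2,\dots,y_d$ gives a constant multiple of $\phi$. So, after multiplying $\rho$ by a constant, \eqref{eq:ansatz} solves \eqref{eq:EAS}.
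\end{proof}

\begin{remark}
If the solution survives all stages, then \eqref{eq:scales} shows that every H\"older seminorm of $\bu$ blows up. It also shows that the density of the layer, which is comparable to $\ep_n\ell_n^\alpha/\tau_n$, tends to zero. We have not excluded a breakdown during one of the stages, and the theorem does not need this.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:force}]
Let $(\rho,v)$ be the above solution of \eqref{eq:1D}, with $\lambda=\eta\lambda_0$. Define a small function $\vartheta(t)$ by $\lambda=\sqrt2\sin(\sqrt2\vartheta)$, and put
\[
\mathbf n=(\cos\vartheta,\sin\vartheta,0,\dots,0),\qquad Ax=-\dot\vartheta\,(\mathbf n^\perp\cdot x)\,\mathbf n,\qquad\mathbf e=\lambda\mathbf n+\cos(\sqrt2\vartheta)\,\mathbf n^\perp.
\]
Direct computation gives
\[
\operatorname{Tr}A=0,\qquad A^2=0,\qquad(\partial_t+Ax\cdot\nabla)(\mathbf n\cdot x)=0,\qquad\dot{\mathbf e}+A\mathbf e=0.
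\]
Take the density $\rho(\mathbf n\cdot x,t)$, multiplied by the same constant as before, and the velocity $\bu=Ax+v(\mathbf n\cdot x,t)\mathbf e$. The linear part $Ax$ does not contribute to the alignment force, because the integrand is odd in $\mathbf n^\perp\cdot(y-x)$. Hence this pair solves the system with the force $\dot Ax$, and \eqref{eq:blowup} holds.
\end{proof}

\section{Appendix: proofs of Proposition \ref{prop:lwp} and Lemma \ref{lem:profile}}

\begin{proof}[Proof of Proposition \ref{prop:lwp}]
Take $\kappa=1$, and restrict the integral in \eqref{eq:L} to $|z|>h$, where $z=m'-m$. This gives an ordinary differential equation for $(X-X^0,v)$ in $C_b^k$, as long as $X_m$ is bounded below. It obeys the maximum principle for $v$.

For $k\ge2$ put $a=v_m/X_m$ and $Z_k=\partial_m^kv-(1+\alpha)a\,\partial_m^kX$. We differentiate with $z$ fixed, as in \eqref{eq:good}. Apart from the two terms with $\Delta\partial_m^kv$ and $\Delta\partial_m^kX$, every term contains only increments of lower derivatives, each of size $O(|z|)$. Therefore
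\[
\partial_m^k\big[\phi(\Delta X)\Delta v\big]=\phi(\Delta X)\Delta Z_k+O\big(\min(|z|^{-\alpha},|z|^{-1-\alpha})\big),
\]
and so
\[
\dot Z_k=\int_{|z|>h}\phi(\Delta X)\Delta Z_k\dd z+R_k.
\]
Here $R_k$ is bounded, uniformly in $h$, in terms of $\|1/X_m\|_{L^\infty}$, $\|X_m\|_{C^{k-1}}$ and $\|v\|_{C^k}$. For $k\ge3$ the bound is affine in the top-order norms. For $k=2$ it is affine in $\|v_{mm}\|_{L^\infty}$.

Together with $\partial_m^k\dot X=\lambda\partial_m^kv$, the maximum principle bounds all derivatives, uniformly in $h$, on a time interval that depends only on $\lambda$ and the bounds for $k=2$. The Arzel\`a-Ascoli theorem yields a smooth solution as $h\to0$, and it obeys the same estimates.

If $\partial_xv$ and $\partial_x\rho$ are bounded on a finite interval $[0,T^*)$, then so are $X_m^{\pm1}$, $v_m$ and $X_{mm}$. The estimate for $k=2$ then bounds $v_{mm}$, and the solution continues beyond $T^*$.

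For uniqueness, let $\xi=X_1-X_2$ and $w=v_1-v_2$ for two solutions. By the mean value theorem,
\[
\dot w=\int\phi(\Delta X_1)\big[\Delta w-b(m,z)\Delta\xi\big]\dd z,
\]
where $b$ is a smooth function of $\Delta X_1/z$, $\Delta X_2/z$ and $\Delta v_2/z$. So $\zeta=w-b(m,0)\xi$ satisfies
\[
\dot\zeta=\int\phi(\Delta X_1)\Delta\zeta\dd z+O\big(\|\xi\|_{L^\infty}+\|w\|_{L^\infty}\big).
\]
The maximum principle and Gr\"onwall's inequality give $\xi=w=0$. In particular, oddness is preserved.

For monotonicity, differentiate \eqref{eq:1D}. The function $a=\partial_xv$ satisfies
\[
(\partial_t+\lambda v\partial_x)a=\int K(x,y)\big(a(y)-a(x)\big)\dd y+\Big(\alpha\int\phi(z)\big(\rho(x+z)-\rho(x)\big)\dd z-\lambda a\Big)a.
\]
Here $K(x,y)\ge0$ is the integral of $|\phi'(y'-x)|\rho(y')$ over the half-line of points $y'$ that lie beyond $y$ as seen from $x$. Since $K\le C|x-y|^{-1-\alpha}$ and the last coefficient is bounded, the maximum principle preserves $a\ge0$.
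\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
The function $k$ is positive and increasing on $[0,1)$, while $k-g=2\phi(1+x)-\gamma$ is positive with negative derivative. Hence $g/k$ has positive derivative and increases from $0$ to $1$. Since $P=(g/k)(1-e^{-k})$, the first claim follows.

Next, let $y(x)=w_1(x,t)/x$. Then
\[
y=1+H\,\frac{1-e^{-kt}}k,\qquad H(x)=\frac{(1-x)^{-\alpha}-(1+x)^{-\alpha}}x+\gamma.
\]
So $y>1$ on $[0,1)$ and $y(1^-)=1$. Moreover,
\[
\frac{y'}{y-1}=\frac{k'}k\big(\mathcal R(x)-\Theta(kt)\big),\qquad\mathcal R=\frac{H'k}{Hk'},\qquad\Theta(z)=1-\frac z{e^z-1}.
\]
The function $\Theta$ increases from $0$ to $1$, with $\Theta'>0$. Both $H$ and $k$ are power series in $x^2$ with positive coefficients, so $\mathcal R$ is continuous and positive on $[0,1)$. Near $x=1$ it is a smooth function of $1-x$ and $(1-x)^\alpha$. Thus $\mathcal R\to\alpha/(1+\alpha)$ and $(1-x)\mathcal R'\to0$ as $x\to1$.

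For small $t$, every zero of $\mathcal R-\Theta(kt)$ therefore lies close to $x=1$, with $kt$ in a fixed compact subset of $(0,\infty)$. At such a zero, $(1-x)\frac{\mathrm d}{\mathrm dx}\Theta(kt)$ is bounded below by a positive constant, so $\mathcal R-\Theta(kt)$ has negative derivative. This function is positive near $0$ and negative near $1$, so it has exactly one zero $x_0$. Fix such a small $t=t_0$. Then $y'>0$ on $(0,x_0)$ and $y'<0$ on $(x_0,1)$.

Let $\bar y(\sigma)=\int_0^\sigma U\circ P\big/\int_0^\sigma P$. This is a weighted mean of $y\circ P$, and $\bar y'$ has the sign of $y\circ P-\bar y$. That difference is positive on $(0,P^{-1}(x_0)]$, has negative derivative at any later zero, and is negative near $\sigma=1$. So it has a unique zero $\sigma_*$, where $\bar y$ attains its strict maximum.

Put $\Gamma_*=1/\bar y(\sigma_*)$. Since $\bar y(\sigma_*)>y(0)>1$, we have $\Gamma_*<1$. All the stated properties now follow from
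\[
\widehat Y=P\,(1-\Gamma_*\,y\circ P),\qquad\int_0^\sigma\widehat Y=\big(1-\Gamma_*\bar y(\sigma)\big)\int_0^\sigma P.\qedhere
\]
\end{proof}

\end{document}
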